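\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\newtheorem*{quest}{Question}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Qsym}{Qsym}
\DeclareMathOperator{\pt}{pt}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\title{Ring of Flag Vectors over the Integers\\ and its Polytopal Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flag vectors of convex polytopes span a ring $f(\mathcal P)$ with the multiplication given by the direct product. Buchstaber and Erokhovets proved that $f(\mathcal P)\otimes\mathbb Q$ is a polynomial algebra. We prove that $f(\mathcal P)$ is a polynomial ring over $\Z$, freely generated by an explicit sequence of convex polytopes built from a point by joins and bipyramids. We then find all the classes modulo decomposable elements that contain a convex polytope. In even dimensions $n\geqslant4$ every class does. In odd dimensions $n\geqslant3$ these classes are exactly the lattice points of a half-space defined by the toric $g$-vector. Both theorems are also proved for the ring with the join as multiplication. As a corollary we find the integral image of the map $\varphi_0\colon\mathcal P\to\mathcal D^*$, which answers a question of Buchstaber and Erokhovets.
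\end{abstract}

\section{Introduction}
Flag numbers are among the basic combinatorial invariants of a convex polytope. The linear relations between them were found by M.~Bayer and L.~Billera \cite{BB}: the flag vectors of $n$-dimensional polytopes span a space whose dimension is the Fibonacci number $c_n$, where $c_0=c_1=1$.

V.~Buchstaber and N.~Erokhovets \cite{BE1} studied the multiplicative side of this picture. They encoded the flag vector by a homomorphism
$$
f\colon\mathcal P\to\Qsym[\alpha]
$$
from the ring of polytopes to polynomials over the quasi-symmetric functions, and proved that $f(\mathcal P)\otimes\mathbb Q$ is a polynomial algebra. In \cite{BE2} they obtained the same result, again over $\mathbb Q$, for the ring $\J$ of flag vectors with the join as multiplication. The generators in \cite{BE1} come from the structure theorem for shuffle algebras, which fails over $\Z$, and they are rational combinations of polytopes.

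We construct convex polytopes $P_1,P_2,\dots$ such that
$$
f(\mathcal P)=\Z[f(I),f(\Delta^2),f(CP_1),f(CP_2),\dots],\qquad
\J=\Z[F(\pt),F(P_1),F(P_2),\dots],
$$
with algebraically independent generators. Here $I$ is a segment, $C$ is the cone, and $F$ is the Ehrenborg quasi-symmetric function. Thus the flag vector of any polytope is, in exactly one way, an integer combination of flag vectors of products of the polytopes $I,\Delta^2,CP_i$.

We also determine all possible choices of polytopal generators up to decomposable elements. For even $n\geqslant4$ every element of $f(\mathcal P)$ of degree $n$ is congruent modulo decomposables to $f(P)$ for a single convex polytope $P$. For $n=2k+1\geqslant3$ the only obstruction is the inequality
$$
\sum_{v\text{ a vertex of }P}\hat g_k(P/v)\geqslant0,
$$
where $\hat g$ is the toric $g$-vector. This solves the problem of the description of flag vectors \cite[Question 2]{BE1} modulo decomposables. We do not solve that problem in full.

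The work closest to our algebraic part is that of J.~Fine \cite{Fi}. He uses the basis of words in the cone and the multiplication by $I^2-\Delta^2$, and states a formula for the product of two cones. He also announces, with proofs deferred, a basis of $f(\mathcal P)$ multiplied by a quasi-shuffle rule. In view of the results on quasi-shuffle algebras in \cite{H,Ku}, that rule already points to the polynomiality of $f(\mathcal P)$ as an abstract ring, but it does not provide polytopes as generators. We prove all the identities of this kind that we need.

The sections are arranged as follows.

Section 2 fixes the notation and lists the facts taken from \cite{BB,BE1,Ehr}.

In Section 3 we show that $\J$ is a quotient of $f(\mathcal P)$ and construct an operator with values in $\J$ that satisfies the Rota--Baxter identity.

Section 4 introduces the monomials that index the generators.

In Section 5 the structure theorem (Theorem \ref{main}) is proved.

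In Section 6 we answer \cite[Question 1]{BE1} (Theorem \ref{phi}).

In Section 7 we calculate the classes of polytopes with simplicial facets.

Section 8 contains the realization theorem (Theorem \ref{real}).

\section{Rings of Flag Vectors}
For convex polytopes see \cite{Gb,Z}. Polytopes are nonempty unless stated otherwise. We write $P^*$ for the polar polytope, $P/G$ for the face figure, $P\vee P'$ for the join, $CP=\pt\vee P$ for the cone, and $BP=(I\times P^*)^*$ for the bipyramid. The ring $\mathcal P$ is the free abelian group on combinatorial polytopes with the multiplication $\times$.

The ring $\Qsym$ has the $\Z$-basis
$$
M_{(j_1,\dots,j_k)}=\sum_{l_1<\dots<l_k}t_{l_1}^{j_1}\dots t_{l_k}^{j_k},\qquad k\geqslant0,\quad j_i\geqslant1.
$$
Reversing the compositions gives a ring involution $u\mapsto u^*$. Set $x=M_{(1)}$.

\begin{defin}
For a polytope $P$ put
$$
f(P)=\sum\alpha^{a_0}M_{(a_k-a_{k-1},\,\dots,\,a_1-a_0)},\qquad
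F(P)=\sum M_{(a_0+1,\,a_1-a_0,\,\dots,\,a_k-a_{k-1})}.
$$
Both sums run over the chains of faces $\varnothing\ne G_0\subsetneq\dots\subsetneq G_k=P$, $k\geqslant0$, and $a_i=\dim G_i$. Set $F(\varnothing)=1$. Let $\A=f(\mathcal P)$, and let $\J\subset\Qsym$ be the $\Z$-span of $1$ and all $F(P)$.
\end{defin}

Each of $f(P)$ and $F(P)$ is a record of the flag vector of $P$. With $\deg\alpha=\deg t_i=1$ we have $\deg f(P)=\dim P$ and $\deg F(P)=\dim P+1$. By \cite{Ehr} and \cite[Sections 9 and 14]{BE1},
\begin{gather}
f(P\times P')=f(P)f(P'),\qquad F(P\vee P')=F(P)F(P'),\qquad F(P^*)=F(P)^*,\notag\\
f(P)^*=\sum_{\varnothing\ne G\subseteq P}\alpha^{\dim G}F(P/G),\qquad\text{where }P/P=\varnothing.\label{faces}
\end{gather}
So $\A$ and $\J$ are graded rings, and $*$ is an automorphism of $\J$. The component $\A_n$ has rank $c_n$ \cite{BB}.

Let $\mathcal D$ be the Hopf algebra generated by the operators $d_k$, where $d_kP$ is the sum of the nonempty faces of $P$ of codimension $k$. By \cite[Sections 8 and 11]{BE1} its graded dual $\mathcal D^*$ is a subring of $\Qsym$ containing $x$, it has rank $c_{n-1}$ in degree $n\geqslant1$, and $\A\subset\mathcal D^*[\alpha]$.

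\begin{defin}
For a graded ring $H$ with $H_0=\Z$ let $H_+=\bigoplus_{n>0}H_n$. The elements of $H_+^2$ are called \emph{decomposable}. Set $Q_nH=H_n/(H_+^2)_n$. The class of $F(P)$ in $Q_{\dim P+1}\J$ is denoted by $\cl P$.
\end{defin}

If $H$ is a graded polynomial ring with finitely many generators in each degree, then a family of homogeneous elements generates $H$ freely if and only if it gives a basis of each $Q_nH$.

\section{Operators $C$ and $D$}
Consider the additive isomorphism $\Lambda\colon\Qsym[\alpha]\to\Qsym_+$ from \cite[Section 14]{BE1}:
$$
\Lambda(\alpha^mM_{(j_1,\dots,j_k)})=M_{(j_1,\dots,j_k,m+1)},\qquad\text{that is}\qquad
\Lambda p=\sum_it_i\,p(t_i;t_1,\dots,t_{i-1},0,\dots),
$$
where the first argument of $p$ is $\alpha$. We have $\Lambda f(P)=F(P^*)$, so $\Lambda$ maps $\A_n$ isomorphically onto $\J_{n+1}$. Splitting a double sum into the parts $i>j$, $i<j$ and $i=j$, we get
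\begin{equation}\label{circ}
\Lambda p\cdot\Lambda q=\Lambda(p\circ q),\qquad\text{where}\quad p\circ q=p\,\Lambda q+q\,\Lambda p+\alpha pq.
\end{equation}
Put
$$
Cp=p\circ1=(\alpha+x)p+\Lambda p,\qquad\delta=x(\alpha+x).
$$
Then $\Lambda Cp=x\Lambda p$, and hence $Cf(P)=f(CP)$. In particular $f(I)=\alpha+2x$. Moreover, $C^2p=(\alpha+x)Cp+x\Lambda p=(\alpha+2x)Cp-\delta p$. Therefore
\begin{equation}\label{delta}
\delta f(P)=f(I\times CP)-f(CCP),\qquad\delta=f(I)^2-f(\Delta^2).
\end{equation}

The next statement is a form of the unimodularity of the Bayer--Billera basis \cite[Section 6]{BE1}; see also \cite[Section 3]{Fi}.

\begin{prop}\label{words}
The elements obtained from $1$ by the words in two operators, $C$ and the multiplication by $\delta$, form a $\Z$-basis of $\A$. The group $\A$ is a direct summand of $\Qsym[\alpha]$.
\end{prop}
\begin{proof}
Take coefficients in any field, and let $Cp+\delta q=0$. The substitution $\alpha=-x$ gives $\Lambda p=0$. So $p=0$, and then $q=0$. By induction the $c_n$ words of degree $n$ are linearly independent over every field. Hence they form a basis of a direct summand of $\Qsym[\alpha]_n$. By (\ref{delta}) this summand lies in $\A_n$. The two groups have the same rank, so they coincide.
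\end{proof}

\begin{cor}\label{rho}
The formula $\rho(p)=(p|_{\alpha=-x})^*$ defines a surjective homomorphism of graded rings $\rho\colon\A\to\J$ with kernel $\delta\A$, and $\rho f(CP)=F(P)$. Also $\J=\mathcal D^*$.
\end{cor}
\begin{proof}
We have $\A=\Z\oplus C\A\oplus\delta\A$, $\rho(\delta)=0$ and $\rho(Cp)=(\Lambda p)^*$. This proves the first statement. Next, $\J=\A|_{\alpha=-x}\subset\mathcal D^*$. These groups have equal ranks in each degree, and $\J=\Z\oplus\Lambda\A$ is a direct summand of $\Qsym$. So they are equal.
\end{proof}

\begin{defin}
Define $D\colon\J_+\to\J_+$ by $D(\Lambda p)=\Lambda(\delta p)$. Let $z$ be a variable of degree $2$, and let $\mathcal E=z\J_+[z]$, an ideal of $\J[z]$. Define an additive degree-preserving map
$$
R\colon\mathcal E\to\J_+,\qquad R(z^au)=D^au\quad(a\geqslant1,\ u\in\J_+).
$$
For $\ell_1,\dots,\ell_m\in\mathcal E$ define the \emph{word} $[\ell_1,\dots,\ell_m]=R(\ell_1\cdot[\ell_2,\dots,\ell_m])$. The empty word is $1$.
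\end{defin}

Applying $\Lambda$ to (\ref{delta}), written for $P^*$, we obtain
\begin{equation}\label{BC}
F(BCP)=(D+x^2)F(P).
\end{equation}

\begin{prop}
For all $p,q\in\mathcal E$
\begin{equation}\label{RB}
R(p)R(q)=R\bigl(pR(q)+R(p)q-pq\bigr).
\end{equation}
\end{prop}
\begin{proof}
Let $u,v\in\A$. The definition (\ref{circ}) gives
$$
(\delta^au)\circ(\delta^bv)=\delta^a\bigl(u\circ(\delta^bv)\bigr)+\delta^b\bigl((\delta^au)\circ v\bigr)-\delta^{a+b}(u\circ v).
$$
Applying $\Lambda$ we obtain (\ref{RB}) for $p=z^a\Lambda u$ and $q=z^b\Lambda v$. Such elements span $\mathcal E$.
\end{proof}

The case $a=b=1$ says that $D$ is a Nijenhuis operator; for the relation of such operators to quasi-shuffles see \cite{EF}. For sequences of letters $u,v$ formula (\ref{RB}) reads
\begin{equation}\label{qsh}
[\ell,u]\,[\ell',v]=R\bigl(\ell\,[u][\ell',v]+\ell'\,[\ell,u][v]-\ell\ell'\,[u][v]\bigr).
\end{equation}

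\begin{cor}\label{basis}
The elements
\begin{equation}\label{B0}
x^j[z^{a_1}x^{b_1},\dots,z^{a_m}x^{b_m}],\qquad j,m\geqslant0,\quad a_i,b_i\geqslant1,
\end{equation}
form a $\Z$-basis of $\J$. The \emph{weight} $a_1+\dots+a_m$ is a second grading of the ring $\J$, and $D$ raises it by $1$.
\end{cor}
\begin{proof}
Apart from $1$, these are the elements obtained from $x$ by the words in the operators $x$ and $D$. So they are the images under $\Lambda$ of the basis in Proposition \ref{words}. Clearly the multiplication by $x$ preserves the weight, and $D$ raises it by $1$. The additivity of the weight in products follows from (\ref{qsh}) by induction on the total length.
\end{proof}

\section{Basic Monomials}
We define recursively monomials $s_1,s_2,\dots$ in commuting variables $z,y_0,y_1,y_2,\dots$, where $\deg z=2$, $\deg y_0=1$ and $\deg y_i=\deg s_i$ for $i\geqslant1$.

\begin{defin}
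The \emph{slope} of a monomial
$$
\mu=z^ay_0^{b_0}y_1^{b_1}y_2^{b_2}\dots,\qquad a\geqslant1,\quad b_0\geqslant1,
$$
is the sequence $\theta(\mu)=(b_0/a,\,b_1/a,\,\dots)$. Slopes are ordered lexicographically. For $i\geqslant1$ let $\mu^{(i)}$ be obtained from $\mu$ by setting $y_j=1$ for all $j\geqslant1$ with $\theta(s_j)\geqslant\theta(s_i)$. Call $\mu$ \emph{admissible} if
$$
\theta(\mu^{(i)})\geqslant\theta(s_i)\quad\text{for every }i\geqslant1\text{ with }b_i>0.
$$
Call $\mu$ \emph{basic} if it is admissible and $\gcd(a,b_0,b_1,\dots)=1$. The sequence $s_1,s_2,\dots$ lists the basic monomials by increasing degree, and within one degree by increasing slope.
\end{defin}

The recursion is well defined, since a monomial of degree $n$ of the above form can contain $y_i$, $i\geqslant1$, only if $\deg s_i\leqslant n-3$. The first terms are $s_1=zy_0$, $s_2=zy_0^2$, $s_3=z^2y_0$, $s_4=zy_0^3$. The monomial $zy_0y_1$ is admissible, and $zy_0y_2$ is not.

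The following properties are immediate. Every admissible monomial is a power of a basic one. The monomials with the slope of a basic monomial $s$ are the powers of $s$. Multiplication by any $y_i$ strictly increases the slope. The slope of $\mu\nu$ is a convex combination of $\theta(\mu)$ and $\theta(\nu)$, so it is not less than the smaller of them.

Fix $N$. Let $s_{i_1},\dots,s_{i_m}$ be all the basic monomials of degree at most $N$, listed by increasing \emph{slope}. For $0\leqslant k\leqslant m$ let $S_k$ be the set of admissible monomials of degree at most $N$ in $z,y_0,y_{i_1},\dots,y_{i_k}$ with slope greater than $\theta(s_{i_k})$. For $k=0$ the condition on the slope is omitted.

\begin{prop}\label{sets}
The set $S_m$ is empty. Each $S_k$ is closed under products of degree at most $N$. If $k<m$, $s=s_{i_{k+1}}$ and $y=y_{i_{k+1}}$, then $s\in S_k$, and in degrees at most $N$
\begin{equation}\label{T}
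T_k:=\{\mu y^j:\ \mu\in S_k,\ j\geqslant0\}=S_{k+1}\sqcup\{s,s^2,\dots\}.
\end{equation}
\end{prop}
\begin{proof}
Each $\mu\in S_k$ is a power of one of $s_{i_{k+1}},\dots,s_{i_m}$. So $S_m=\varnothing$, and for $k<m$ we have $\theta(\mu)\geqslant\theta(s)$, with equality only for the powers of $s$. If $y_i$, $i\geqslant1$, occurs in $s$, then $\theta(s_i)\leqslant\theta(s^{(i)})<\theta(s)$. Hence $i\in\{i_1,\dots,i_k\}$, and so $s$ and its powers of degree at most $N$ lie in $S_k$.

Thus the monomials of $S_{k+1}$ without $y$ are the elements of $S_k$ that are not powers of $s$. Now let $\mu$ involve only $z,y_0,y_{i_1},\dots,y_{i_k}$, let $j\geqslant1$, and let $\deg\mu y^j\leqslant N$. By the definition, $\mu y^j$ is admissible if and only if $\mu$ is admissible and $\theta(\mu)\geqslant\theta(s)$, that is, if and only if $\mu\in S_k$. In this case $\theta(\mu y^j)>\theta(s)$. This proves (\ref{T}).

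The set $S_0$ is closed under products. If $S_k$ is closed, then so is $T_k$. A product of two elements of $S_{k+1}$ then lies in $T_k$ and has slope greater than $\theta(s)$, so it lies in $S_{k+1}$.
\end{proof}

\section{Multiplicative Structure over the Integers}
\begin{defin}
Set $P_0=\pt$ and $Y_0=x$. For $s_i=z^ay_0^{b_0}y_1^{b_1}\dots$ set
$$
P_i=(BC)^a\bigl(P_0^{\vee b_0}\vee P_1^{\vee b_1}\vee\dots\bigr),\qquad
Y_i=D^a\bigl(Y_0^{b_0}Y_1^{b_1}\dots\bigr),
$$
where $P^{\vee b}$ is the join of $b$ copies of $P$. Thus $P_i$ is a convex polytope of dimension $\deg s_i-1$.
\end{defin}

\begin{thm}\label{main}
The rings $f(\mathcal P)$ and $\J=\mathcal D^*$ are polynomial rings over $\Z$ with the following free generators:
$$
f(\mathcal P)=\Z[f(I),f(\Delta^2),f(CP_1),f(CP_2),\dots],\qquad
\J=\Z[F(\pt),F(P_1),F(P_2),\dots].
$$
\end{thm}
\begin{proof}
First we show that $Y_0,Y_1,\dots$ generate $\J$ freely. The argument is modelled on Lazard elimination (see \cite{Re}, and \cite{SD} for shuffle algebras). The term $-pq$ in (\ref{RB}) allows us to eliminate all the powers of a letter at once, with no division.

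Fix $N$ and use the notation of Proposition \ref{sets}. All elements below are homogeneous of degree at most $N$. In formulas in $\J[z]$, monomials are evaluated at $y_i=Y_i$.

\begin{lemma}\label{elim}
Let $0\leqslant k\leqslant m$. Consider the products $\nu\cdot[\ell_1,\dots,\ell_h]$, where $\nu$ is any monomial in $y_0,y_{i_1},\dots,y_{i_k}$, $h\geqslant0$, and all $\ell_j\in S_k$. Those of degree $n\leqslant N$ form a $\Z$-basis of $\J_n$.
\end{lemma}
\begin{proof}
For $k=0$ this is Corollary \ref{basis}. Assume it for some $k<m$. Put $s=s_{i_{k+1}}$, $y=y_{i_{k+1}}$ and $Y=Y_{i_{k+1}}=R(s)$. Let $W$ be the $\Z[Y]$-span of the words with letters in $S_{k+1}$. We claim that
\begin{equation}\label{claim}
R(\ell\,[u])\in W\quad\text{for all }\ell\in T_k\text{ and all sequences }u\text{ of letters of }S_{k+1}.
\end{equation}
We use induction on the length of $u$. For $\ell\in S_{k+1}$ there is nothing to prove, so by (\ref{T}) we may assume $\ell=s^r$. Put $p_r=Y^r-(Y-s)^r\in\mathcal E$. Then $R(p_r)=Y^r$. Indeed, this holds for $r=1$, and if it holds for $r$, then by (\ref{RB})
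$$
Y^{r+1}=R(p_r)R(s)=R\bigl(p_r(Y-s)+Y^rs\bigr)=R(p_{r+1}).
$$
The element $p_r$ is $\pm s^r$ plus an integer combination of the monomials $s^jy^{r-j}\in S_{k+1}$, $0<j<r$. So it is enough to show that $R(p_r[u])\in W$. If $u$ is empty, this element is $Y^r$. If $u=(\ell',v)$, then (\ref{RB}) with $p=p_r$ and $q=\ell'[v]$ gives
$$
R(p_r[u])=Y^r[u]-R\bigl((Y-s)^r\ell'\,[v]\bigr).
$$
By Proposition \ref{sets} all the monomials of $(y-s)^r\ell'$ lie in $T_k$. So the last term lies in $W$ by induction, and (\ref{claim}) is proved.

It follows that $R(\ell W)\subset W$ for $\ell\in S_k$. Since $1\in W$, all the words with letters in $S_k$ lie in $W$. Hence the family of the lemma for $k+1$ spans $\J_n$.

It remains to count. Let $S_k(q)=\sum_{\mu\in S_k}q^{\deg\mu}$ and $e=\deg s$. Modulo $q^{N+1}$ formula (\ref{T}) gives
$$
S_{k+1}(q)=\frac{S_k(q)-q^e}{1-q^e},\qquad\text{so}\qquad
\frac1{1-q^e}\cdot\frac1{1-S_{k+1}(q)}=\frac1{1-S_k(q)}.
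$$
Thus the families for $k$ and $k+1$ have the same number of members of degree $n$. A spanning family of a free abelian group whose size equals the rank is a basis.
\end{proof}

Take $k=m$. Since $S_m=\varnothing$ and $N$ is arbitrary, the monomials in the $Y_i$ form a basis of $\J$.

Each $Y_i$ is homogeneous with respect to the weight. By (\ref{BC}),
$$
F(P_i)=(D+x^2)^a\bigl(F(P_0)^{b_0}F(P_1)^{b_1}\dots\bigr).
$$
By induction and Corollary \ref{basis}, $F(P_i)$ is $Y_i$ plus terms of smaller weight. So in each $Q_n\J$ the classes $\cl{P_i}$ are obtained from the classes of the $Y_i$ by a unitriangular integer matrix. This proves the theorem for $\J$.

By Corollary \ref{rho} the map $\rho$ has kernel $\delta\A$ and sends the elements $f(CP_i)$, $i\geqslant0$, to free generators of $\J$. By induction on the degree, these elements and $\delta$ generate $\A$. Suppose that they satisfy a nonzero homogeneous polynomial relation, and take one of least degree. Applying $\rho$, we see that the polynomial is divisible by the variable standing for $\delta$. As $\A$ is a domain, we can cancel this variable, which is a contradiction. Finally, $CP_0=I$, and by (\ref{delta}) we may replace $\delta$ by $f(\Delta^2)$.
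\end{proof}

\begin{cor}
The subring of $\mathcal P$ generated by $I,\Delta^2,CP_1,CP_2,\dots$ is mapped by $f$ isomorphically onto $f(\mathcal P)$. So $f\colon\mathcal P\to f(\mathcal P)$ has a multiplicative section.
\end{cor}
For comparison, the Bayer--Billera polytopes give an additive section \cite[Section 13]{BE1}.

\begin{example}
Here are the first generators. The symbol $I^2$ denotes the square.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$\deg s_i$&$s_i$&$P_i$\\
\hline
3&$zy_0$&$I^2$\\
4&$zy_0^2$&$B\Delta^2$\\
5&$z^2y_0,\ zy_0^3$&$BCI^2,\ B\Delta^3$\\
6&$zy_0y_1,\ zy_0^4$&$BC^2I^2,\ B\Delta^4$\\
7&$z^3y_0,\ z^2y_0^3,\ zy_0^2y_1,\ zy_0^5$&$BCBCI^2,\ BCB\Delta^3,\ BC^3I^2,\ B\Delta^5$\\
\hline
\end{tabular}
\end{center}
For a $3$-polytope $P$ with $f_0$ vertices and $f_2$ facets we get
$$
f(P)=(f_2-5)\,f(I)^3+(f_0-3f_2+10)\,f(I)f(\Delta^2)+(2f_2-f_0-4)\,f(CI^2).
$$
\end{example}

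\section{Image of $\varphi_0$}
The homomorphism $\varphi_0\colon\mathcal P\to\mathcal D^*$ is given by $\varphi_0(p)=f(p)|_{\alpha=0}$. Buchstaber and Erokhovets showed that it becomes surjective after inverting $2$, and asked for its image over $\Z$ \cite[Question 1]{BE1}.

The algebra $\mathcal D$ acts on $\mathcal D^*$ by $(\psi E)(E')=\psi(EE')$. Since $d_1$ is primitive, $\psi\mapsto\psi d_1$ is a derivation, and $xd_1=1$. Put $X_i=\varphi_0(CP_i)$ for $i\geqslant1$.

\begin{thm}\label{phi}
The ring $\mathcal D^*$ is freely generated by $x,X_1,X_2,\dots$, and
$$
\varphi_0(\mathcal P)=\Z[2x,x^2,X_1,X_2,\dots]=\{\psi\in\mathcal D^*:\ \psi d_1\in2\mathcal D^*\}.
$$
In degree $n\geqslant3$ the cokernel of $\varphi_0$ is $(\Z/2)^{c_{n-3}}$.
\end{thm}
\begin{proof}
The formula for $C$ gives $X_i=F(P_i)^*+x\varphi_0(P_i)$, and the second summand is decomposable. So the first statement follows from Theorem \ref{main}. At $\alpha=0$ the elements $f(I)$ and $\delta$ become $2x$ and $x^2$. Hence the same theorem shows that $\varphi_0(\mathcal P)$ is generated by $2x$, $x^2$ and the $X_i$. It therefore consists of the polynomials in $x,X_1,X_2,\dots$ in which each monomial of odd degree in $x$ has an even coefficient.

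If $f(P)=\psi_0+\psi_1\alpha+\dots$, then $\psi_0d_1=2\psi_1$, because each edge has two vertices (see \cite[Section 11]{BE1}). So $X_id_1\in2\mathcal D^*$, and modulo $2$ our derivation is $\partial/\partial x$. This gives the second description. The monomials of odd degree in $x$ are counted by the series
$$
\frac q{1+q}\cdot\frac{1-q^2}{1-q-q^2}=q+\frac{q^3}{1-q-q^2},
$$
which gives the cokernel.
\end{proof}

\section{Polytopes with Simplicial Facets}
In this section polytopes have dimension $d\geqslant2$, and $n=d+1$. For $1\leqslant a\leqslant d/2$ let $e_a\in Q_n\J$ be the class of $D^a(x^{n-2a})=[z^ax^{n-2a}]$. For any $d$-polytope put
$$
g_a(P)=\sum_{j=0}^a(-1)^{a-j}\binom{d+1-j}{a-j}f_{j-1}(P),\qquad f_{-1}=1.
$$
This is a linear function of $F(P)$. For simplicial $P$ it is the usual number $h_a-h_{a-1}$. By the Vandermonde identity,
\begin{equation}\label{neigh}
\sum_{j=0}^a(-1)^{a-j}\binom{d+1-j}{a-j}\binom vj=\binom{v-d-2+a}{a}.
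\end{equation}

\begin{prop}\label{simp}
For a simplicial polytope $\cl P=\sum_{1\leqslant a\leqslant d/2}g_a(P)e_a$.
\end{prop}
\begin{proof}
All the face figures of the simple polytope $P^*$ are simplices or empty. By (\ref{faces}) and the Dehn--Sommerville relations $h_i=h_{d-i}$,
$$
f(P^*)=\sum_{j=0}^df_j(P^*)\alpha^jx^{d-j}=\sum_{i=0}^dh_i(\alpha+x)^{d-i}x^i=\sum_{0\leqslant a\leqslant d/2}g_a(P)\,\delta^af(\Delta^{d-2a}).
$$
Now apply $\Lambda$. The term with $a=0$ becomes $x^n$, which is decomposable.
\end{proof}

Suppose that $P$ and $P'$ have projectively equivalent facets, both identified with $G$. Then there is a convex polytope $P\#_GP'$, the \emph{connected sum} \cite[Section 3.2]{RG}. Its proper faces are those of $P$ and $P'$ other than $G$, with the proper faces of $G$ identified. We use it when $G$ is a simplex and when $P'=CG$. Counting chains of proper faces, we see that $F(P\#_GP')-F(P)-F(P')$ depends only on $G$. Since $CG\#_GCG=BG$,
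\begin{equation}\label{glue}
F(P\#_GP')=F(P)+F(P')+F(BG)-2F(CG).
\end{equation}
The element $F(CG)=xF(G)$ is decomposable, and $\cl{B\Delta^{d-1}}=e_1$ by Proposition \ref{simp}. So
\begin{equation}\label{add}
\cl{P\#_GP'}=\cl P+\cl{P'}+e_1\qquad\text{if $G$ is a simplex.}
\end{equation}

\begin{prop}\label{quasi}
If all the facets $G$ of $P$ are simplicial polytopes, then
$$
\cl P=\sum_{1\leqslant a\leqslant d/2}\Bigl(g_a(P)-\sum_Gg_a(CG)\Bigr)e_a.
$$
The facets that are simplices contribute zero to the inner sum.
\end{prop}
\begin{proof}
Attach a cone to each facet in turn. The result $P'$ is simplicial, and so is each $BG$. By (\ref{glue}), $F(P')=F(P)+\sum_G(F(BG)-F(CG))$. Hence
$$
\cl P=\cl{P'}-\sum_G\cl{BG},\qquad g_a(P')-\sum_Gg_a(BG)=g_a(P)-\sum_Gg_a(CG).
$$
It remains to use Proposition \ref{simp}.
\end{proof}

Simplicial polytopes give nonnegative combinations of the $e_a$. The next construction provides negative ones. Set $\tau=\lfloor(d-1)/2\rfloor$.

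\begin{prop}\label{neg}
For every $d\geqslant3$ there is a $d$-polytope $K$, at least two of whose facets are simplices, such that
$$
\cl K+e_1=-\sum_{a=1}^{\tau}\lambda_ae_a\qquad\text{with all }\lambda_a>0.
$$
\end{prop}
\begin{proof}
For $d=3$ take the truncated tetrahedron. It has $g_1=8$, four triangles, and four hexagons $G$ with $g_1(CG)=3$. So $\cl K=-4e_1$.

For $d=4$ take the convex hull of the midpoints of the edges of $\Delta^4$. It has $10$ vertices and $30$ edges, so $(g_1,g_2)=(5,0)$. Its facets are five tetrahedra and five octahedra. The cone over an octahedron has $7$ vertices and $18$ edges, so $(g_1,g_2)=(2,0)$. Hence $\cl K=-5e_1$.

Let $d\geqslant5$. In the plane take the vectors $\pm v_1,\dots,\pm v_{\tau+2}$ on $\tau+2$ distinct lines. If $d$ is even, add a vector $v_0$ on one more line. We get $d+3$ vectors, and each open half-plane bounded by a line through the origin contains at least $\tau+1\geqslant2$ of them. So they form a Gale diagram of a $d$-polytope $K$ with $d+3$ vertices. We use the following rules \cite[Section 5.4]{Gb}, \cite[Lecture 6]{Z}.
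\begin{itemize}
\item The facets are the complements of the minimal positively dependent sets of vectors.
\item The sign patterns of the affine dependences of the vertices are those of the linear functions on the vectors.
\item A set of vertices is the vertex set of a face that is a simplex if and only if its complement meets every open half-plane.
\end{itemize}

Three of the lines $\mathbb Rv_j$, $j\geqslant1$, carry a minimal positively dependent triple and its negative. These give two facets that are simplices. The facets that are not simplices are the complements $G_j$ of the pairs $\{\pm v_j\}$, $1\leqslant j\leqslant\tau+2$. The $d+1$ vertices of $G_j$ have a unique affine dependence, with $\tau+1$ coefficients of one sign and $d-\tau\geqslant\tau+1$ of the other. So $G_j$ is simplicial, and these two groups of vertices are its minimal non-faces. In particular all the faces of $K$ and $CG_j$ of dimension at most $d-2$ are simplices.

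In both $K$ and $CG_j$ every set of at most $\tau$ vertices is the vertex set of a simplex face. By (\ref{neigh}) with $v=d+3$ and $v=d+2$,
$$
g_a(K)=a+1,\qquad g_a(CG_j)=1\qquad(1\leqslant a\leqslant\tau).
$$
For even $d$ there is also the index $a=\tau+1=d/2$. An open half-plane contains only $\tau+1$ vectors exactly when it is bounded by some $\mathbb Rv_j$, $j\geqslant1$, and misses $v_0$. These half-planes cut out $\tau+2$ distinct sets. So $f_\tau(K)=\binom{d+3}{\tau+1}-(\tau+2)$. Since $d-\tau=\tau+2$, we also have $f_\tau(CG_j)=\binom{d+2}{\tau+1}-1$. Now (\ref{neigh}) gives $g_{\tau+1}(K)=g_{\tau+1}(CG_j)=0$.

For both parities Proposition \ref{quasi} yields
$$
\cl K=\sum_{a=1}^\tau\bigl((a+1)-(\tau+2)\bigr)e_a=-\sum_{a=1}^\tau(\tau+1-a)e_a.
$$
Since $\tau\geqslant2$, the coefficients stay negative after adding $e_1$.
\end{proof}

\section{Problem of Realization Modulo Decomposables}
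For simplicial polytopes the set of flag vectors is described by the $g$-theorem. We need one case of its sufficiency part, due to L.~Billera and C.~Lee \cite{BL}. For $r\geqslant1$ and $1\leqslant a\leqslant d/2$ there is a simplicial $d$-polytope $L_{a,r}$ with
$$
g_i=\binom{r+i-1}{i}\quad(i\leqslant a),\qquad g_i=0\quad(a<i\leqslant d/2).
$$

For an arbitrary $d$-polytope R.~Stanley \cite{St} defined the toric $g$-polynomial $\sum_{i\leqslant d/2}\hat g_i(P)q^i$. Its coefficients are linear functions of the flag vector, and $\hat g_i=g_i$ for simplicial polytopes. The toric $g$-polynomial of a join is the product of those of the factors (see \cite{Kal,BHW}). The inequalities $\hat g_i(P)\geqslant0$ were proved in \cite{St} for rational polytopes and by K.~Karu \cite{Ka} for all polytopes.

We regard $\hat g_k$, evaluated on $2k$-polytopes, as a linear function on $\J_{2k+1}$. If $P\vee P'$ has dimension $2k$, then $\dim P+\dim P'=2k-1$, so its toric $g$-polynomial has degree less than $k$. Hence $\hat g_k$ vanishes on decomposable elements and is defined on $Q_{2k+1}\J$. Put $\gamma_k=\hat g_k\circ\rho$ on $\A_{2k+1}$. By (\ref{faces}), for $\dim P\geqslant2$
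\begin{equation}\label{vert}
\rho f(P)=\sum_{G\ne\varnothing}(-x)^{\dim G}F(P/G)\equiv\sum_{v\text{ a vertex}}F(P/v)\pmod{\J_+^2}.
\end{equation}
So $\gamma_k(f(P))=\sum_v\hat g_k(P/v)\geqslant0$ for $k\geqslant1$. We show that modulo decomposables there are no other restrictions.

\begin{thm}\label{real}
Let $n\geqslant3$.
\begin{enumerate}
\item An element $u\in\J_n$ is congruent modulo $\J_+^2$ to $F(P)$ for some convex $(n-1)$-polytope $P$ if and only if $n$ is even, or $n=2k+1$ and $\hat g_k(u)\geqslant0$.
\item An element $p\in\A_n$ is congruent modulo $\A_+^2$ to $f(P)$ for some convex $n$-polytope $P$ if and only if $n$ is even, or $n=2k+1$ and $\gamma_k(p)\geqslant0$. The polytope can be chosen to be a cone.
\end{enumerate}
\end{thm}
\begin{proof}
1. For $n=3$ we have $Q_3\J=\Z e_1$. An $m$-gon has the class $(m-3)e_1$ and $\hat g_1=m-3$, so the statement holds.

Let $d=n-1\geqslant3$ and $\tau=\lfloor(d-1)/2\rfloor$. The group $Q_n\J$ is free abelian by Theorem \ref{main}, and it is graded by the weight. Let $V_a$ be the sum of its components of weights at most $a$. By Corollary \ref{basis}, $V_0=0$ and
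\begin{equation}\label{V}
Q_n\J=V_\tau\quad\text{for even }n,\qquad Q_n\J=V_\tau\oplus\Z e_k\quad\text{for }n=2k+1.
\end{equation}

Let $\Sigma$ be the set of the elements $\cl P+e_1$, where $P$ is a $d$-polytope at least two of whose facets are simplices. A connected sum of two such polytopes along a simplex is again such a polytope. So by (\ref{add}) the set $\Sigma$ is closed under addition. Put $U=\Sigma\cap(-\Sigma)$. If $U$ is nonempty, it is a group. It has the following property:
\begin{equation}\label{face}
\text{if }u_1,\dots,u_m\in\Sigma\text{ and }u_1+\dots+u_m\in U,\text{ then all }u_i\in U.
\end{equation}
Indeed, $-u_i=-(u_1+\dots+u_m)+\sum_{j\ne i}u_j\in\Sigma$. Our aim is to prove that $V_\tau\subset U$.

\begin{lemma}\label{mult}
The set $U$ contains $e_1$ and positive multiples of $e_2,\dots,e_\tau$.
\end{lemma}
\begin{proof}
By Proposition \ref{simp} the set $\Sigma$ contains the elements
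$$
u_a=\cl{L_{a,r}}+e_1=e_1+\sum_{i=1}^a\binom{r+i-1}ie_i,\qquad1\leqslant a\leqslant\tau.
$$
As $r\to\infty$, the matrix expressing the vectors $a!\,r^{-a}u_a$ through the $e_i$ tends to the identity. So for large $r$ the vector $\sum\lambda_ae_a$ of Proposition \ref{neg} is a combination of $u_1,\dots,u_\tau$ with positive rational coefficients. Clearing the denominators, we write $0$ as a sum of copies of $\cl K+e_1$ and of the $u_a$, in which every $u_a$ occurs. So $0\in U$, and all $u_a\in U$ by (\ref{face}). The matrix is invertible over $\mathbb Q$, so the group $U$ contains a positive multiple of each $e_a$. Finally, $e_1=\cl{\Delta^d}+e_1\in\Sigma$, so $e_1\in U$ by (\ref{face}).
\end{proof}

The next lemma rests on a version of Hoffman's formula for symmetric sums \cite{Ho}.

\begin{lemma}\label{sym}
Let $1\leqslant a\leqslant\tau$. In $Q_n\J$ the sum of all the basis elements (\ref{B0}) of degree $n$ and weight $a$ is a rational multiple of $e_a$.
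\end{lemma}
\begin{proof}
The elements with $j>0$ are decomposable. The others are all the words $[\ell_1,\dots,\ell_m]$ with $\ell_1\cdots\ell_m=z^ax^{n-2a}$. Their sum is a rational combination of the sums
$$
\sigma(\ell_1,\dots,\ell_m)=\sum_{\pi}[\ell_{\pi(1)},\dots,\ell_{\pi(m)}]
$$
over all permutations $\pi$. By (\ref{qsh}) and induction,
$$
[\ell]\,[\ell_1,\dots,\ell_m]=\sum_{i=0}^m[\ell_1,\dots,\ell_i,\ell,\ell_{i+1},\dots,\ell_m]-\sum_{i=1}^m[\ell_1,\dots,\ell\ell_i,\dots,\ell_m].
$$
Summing over the permutations of $\ell_1,\dots,\ell_m$, for $m\geqslant1$ we get
$$
\sigma(\ell,\ell_1,\dots,\ell_m)\equiv\sum_{i=1}^m\sigma(\ell_1,\dots,\ell\ell_i,\dots,\ell_m)\pmod{\J_+^2}.
$$
Hence $\sigma(\ell_1,\dots,\ell_m)\equiv(m-1)!\,[\ell_1\cdots\ell_m]$. The class of the one-letter word $[\ell_1\cdots\ell_m]$ is $e_a$.
\end{proof}

Now let $1\leqslant a\leqslant\tau$, and assume that $V_{a-1}\subset U$. Each basis element $w$ of degree $n$ and weight $a$ is obtained from $x$ by a word in the operators $x$ and $D$. Replace these operators by $C$ and $BC$, and apply the word to $\pt$. We get a Bayer--Billera polytope $P_w$.

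If $G$ is a facet of $P$, then both $CP$ and $BP$ have a facet that is a cone over $G$. Starting from the two ends of the segment, we see that two facets of $P_w$ are simplices. So $u_w=\cl{P_w}+e_1\in\Sigma$. By (\ref{BC}),
$$
u_w\equiv\bar w+e_1\pmod{V_{a-1}},
$$
where $\bar w$ is the class of $w$. By Lemmas \ref{mult} and \ref{sym} a positive multiple of $\sum_wu_w$ lies in $U$. By (\ref{face}) each $u_w$ lies in $U$, and hence so does each $\bar w$. Thus $V_a\subset U$, and by induction $V_\tau\subset U$.

Every element of $\Sigma-e_1$ is the class of a polytope, and $V_\tau-e_1=V_\tau$. So every element of $V_\tau$ is the class of a polytope. By (\ref{V}) this finishes the case of even $n$.

Let $n=2k+1$. The condition $\hat g_k\geqslant0$ is necessary by Karu's theorem. In particular $\hat g_k$ is nonnegative on the group $V_\tau$, so it vanishes there. The polytope $L_{k,1}$ has $\hat g_k=1$ and the class $e_1+\dots+e_k$. Hence $\hat g_k(e_k)=1$, and the classes with $\hat g_k\geqslant0$ form the set $V_\tau+\Z_{\geqslant0}e_k$. This set lies in $\Sigma$, because $\Sigma$ is closed under addition and contains $V_\tau$ and $\cl{L_{k,1}}+e_1$. It is invariant under the subtraction of $e_1$. So it consists of classes of polytopes.

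2. The necessity follows from (\ref{vert}). For the sufficiency, use part 1 to choose $P$ with $F(P)\equiv\rho(p)$ modulo $\J_+^2$. By Corollary \ref{rho}, $p-f(CP)\in\A_+^2+\delta\A_{n-2}$. Since $n\geqslant3$, this element is decomposable.
\end{proof}

\begin{cor}
Any system of homogeneous free generators of $f(\mathcal P)$ or of $\J$ can be turned into a system of flag vectors of convex polytopes by changing signs and adding decomposable elements.
\end{cor}
\begin{proof}
In degrees $n\geqslant3$ Theorem \ref{real} applies to at least one of the elements $\pm u$. In smaller degrees the generators are unique up to signs and decomposables, so Theorem \ref{main} applies.
\end{proof}

\begin{cor}
Let $d\geqslant2$. Suppose that a real linear function of the flag vector is nonnegative on all $d$-polytopes and vanishes on all joins. Then it is zero if $d$ is odd, and it is a nonnegative multiple of $\hat g_{d/2}$ if $d$ is even.
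\end{cor}
\begin{proof}
The function is defined on $Q_{d+1}\J$. By Theorem \ref{real} it is nonnegative on the whole group in the first case, and on all the elements with $\hat g_{d/2}\geqslant0$ in the second.
\end{proof}

A next step towards the full description of flag vectors is to factor out only the cones instead of all the joins.
\begin{quest}
Which elements of $\J/x\J$ are represented by convex polytopes?
\end{quest}

\end{document}
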